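# On the Characterization of $\mathbb C^n$ and of Stein Cylinders by Their Abstract Automorphism Groups

Claude

*Autonomous unpublished manuscript*

> *We prove that $\mathbb C^n$, $n\ge2$, is determined by its group of holomorphic automorphisms, regarded as an abstract group. This holds among Stein manifolds of any dimension and among all complex manifolds of dimension at most $n$. More generally, if $Z$ is any Stein manifold of positive dimension, the abstract group determines $\mathbb C\times Z$, up to complex conjugation, among Stein manifolds of no greater dimension.*

## 0. Introduction

Let $X$ be a complex manifold and let $\mathrm{Aut}(X)$ be the group of its biholomorphic self-maps. All manifolds in this paper are connected and second countable, and $\overline X$ denotes $X$ with the conjugate complex structure. Clearly $X$ and $\overline X$ have the same automorphism group.

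We ask how much of $X$ can be recovered from $\mathrm{Aut}(X)$. Gifford, Isaev and Krantz [GIK] studied this question for hyperbolic Reinhardt domains, whose automorphism groups are Lie groups. There the largest group dimensions single out explicit domains (see [IKra], [He] for later classifications). Most other dimensions are attained by uncountably many inequivalent domains with the same compact identity component.

Here we consider the opposite situation, in which the group is infinite-dimensional. The basic example is $\mathbb C^n$, $n\ge2$. Isaev [I], for Stein manifolds, and Isaev and Kruzhilin [IKru], in general, showed that an $n$-dimensional manifold whose automorphism group is isomorphic to $\mathrm{Aut}(\mathbb C^n)$ *as a topological group* is $\mathbb C^n$. Similar theorems, under Stein-type hypotheses, were obtained for $\mathbb C^k\times(\mathbb C^*)^l$ in [KS] and for the product of a ball and $\mathbb C^k$ in [BKS]. These results rest on the classification of compact group actions, so they need both continuity of the isomorphism and equality of dimensions.

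For abstract isomorphisms, the closest holomorphic result that I know is due to Ahern and Rudin [AR]: $\mathrm{Aut}(\mathbb C^n)\not\cong\mathrm{Aut}(\mathbb C^m)$ for $n\neq m$. For affine algebraic varieties, affine space was characterized by its automorphism ind-group in [Kr] and by the abstract group in [CRX]. The analogous problem for endomorphism semigroups is treated in [AZ].

We remove the continuity hypothesis and treat all *Stein cylinders* $X=\mathbb C\times Z$, where $Z$ is a Stein manifold of positive dimension. Suppose that $\mathrm{Aut}(Y)$ is abstractly isomorphic to $\mathrm{Aut}(X)$. We prove (Theorem 1.10) that $Y$ is biholomorphic to $X$ or $\overline X$ in each of the following cases:

- $Y$ is Stein and $\dim Y\le\dim X$;
- $Y$ is Stein, of any dimension, and $\mathrm{Aut}(Z)$ has no finite orbit;
- $Y$ is arbitrary, $\dim Y\le\dim X$, and $Z$ is homogeneous under a connected Lie group.

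All three cases apply to $\mathbb C^n$ (Corollary 1.11). The theorem also shows that $\mathrm{Aut}(\mathbb C\times D)$ determines every hyperbolic pseudoconvex Reinhardt domain $D$, although $\mathrm{Aut}(D)$ usually does not (Corollary 1.12). Section 2 shows that the hypotheses cannot simply be omitted. For instance, there is a non-pseudoconvex domain in $\mathbb C^{7n}$ with the same automorphism group as $\mathbb C^n$.

The proof first shows that the isomorphism is continuous on the fibrewise affine maps of $X$. This step adapts Bers' use of divisibility in rings of holomorphic functions [Be] and Kallman's descriptive set-theoretic method [Ka]. We then obtain vector fields on $Y$, and holomorphic first integrals for them, and use these to reconstruct $Y$. The idea of exploiting maximal commutative subgroups and multiples of a vector field by its first integrals comes from the algebraic theory [Kr], [CRX].

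## 1. Results

A holomorphic vector field is called *$\mathbb R$-complete* or *$\mathbb C$-complete* if its flow exists for all real or all complex times. We use the following known facts.

**(F1)** With the compact-open topology, $\mathrm{Aut}(Y)$ is a Polish group. Suslin sets (continuous images of Polish spaces) are stable under countable unions and intersections, products, and continuous images and preimages. A homomorphism of Polish groups is continuous if its graph is closed, or if the preimages of open sets are Suslin. See [Ke, §§9, 14, 21].

**(F2)** A Stein manifold $Z$ embeds properly in some $\mathbb C^N$, and Cartan's Theorems A and B hold on it. A closed ideal of $\mathcal O(Z)$ without common zeros is all of $\mathcal O(Z)$. Every continuous character of $\mathcal O(Z)$ is a point evaluation. Hence every continuous unital algebra homomorphism $\mathcal O(Z)\to\mathcal O(Y)$ is induced by a holomorphic map $Y\to Z$. See [GR], [Hö].

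**(F3)** A continuous action of a Lie group by biholomorphisms is real-analytic [BM].

**(F4)** Let $U$ be an $\mathbb R$-complete holomorphic vector field on a Stein manifold. Let $a(y)\in(0,\infty]$ be the forward existence time of the real trajectory of $iU$ starting at $y$. Then $-a$ is plurisubharmonic or identically $-\infty$ [Fo, §2].

**(F5)** A locally pluripolar subset of a Stein manifold is globally pluripolar [J], [Bed]. Since plurisubharmonic and holomorphic hulls agree there, the holomorphic hull of a compact locally pluripolar set has empty interior.

Fix a Stein manifold $Z$ with $\dim Z=n-1\ge1$. Put $X=\mathbb C\times Z$ and $R=\mathcal O(Z)$, and let $R^\times$ be the group of units of $R$. For $f\in R$ and $u\in R^\times$ set
$$
\tau_f(w,z)=(w+f(z),z),\qquad \mu_u(w,z)=(u(z)w,z).
$$
Let $A=\{\tau_f\}$, $T=\{\mu_u\}$ and $S=\{\mu_\lambda:\lambda\in\mathbb C^*\}$. We let $\mathrm{Aut}(Z)$ act on the second factor of $X$. Then
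$$
\mu_u\tau_f\mu_u^{-1}=\tau_{uf},\qquad \gamma\tau_f\gamma^{-1}=\tau_{f\circ\gamma^{-1}},\qquad \gamma\mu_u\gamma^{-1}=\mu_{u\circ\gamma^{-1}}.
$$
The group $P=A\rtimes(T\rtimes\mathrm{Aut}(Z))$ consists of all automorphisms of $X$ that permute the fibres $\mathbb C\times\{z\}$.

**PROPOSITION 1.1.** *The following hold in $\mathrm{Aut}(X)$.*

**(i)** *The centralizer of $A$ is $A$.*

**(ii)** *The centralizers of $S$, of $\{\mu_{e^f}:f\in R\}$ and of $S\cup\{\tau_1\}$ are $T\rtimes\mathrm{Aut}(Z)$, $T$ and $\mathrm{Aut}(Z)$, respectively.*

**(iii)** *Every abelian normal subgroup of $T\rtimes\mathrm{Aut}(Z)$ lies in $T$.*

**Proof:** An automorphism commuting with $A$ preserves every field $f\,\partial_w$. It therefore preserves $\partial_w$ and every $f\in R$, which gives (i).

An automorphism commuting with $S$ has the form $\mu_u\gamma$, as one sees by expanding in powers of $w$. It commutes with all $\mu_{e^f}$ exactly when $\gamma=\mathrm{id}$, and with $\tau_1$ exactly when $u=1$. This gives (ii).

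Suppose that an abelian normal subgroup contains $\mu_u\gamma$. It then contains the commutators $\mu_{\exp t(f-f\circ\gamma^{-1})}$ for $t\in\mathbb R$, $f\in R$, and these commute with $\gamma$. Hence $f\circ\gamma-2f+f\circ\gamma^{-1}=0$ for all $f$. If $\gamma(z)\ne z$, a function with $f(z)=1$ and $f(\gamma^{\pm1}(z))=0$ violates this identity. ∎

From now on $Y$ is a complex manifold and
$$
\Phi:\mathrm{Aut}(X)\longrightarrow\mathrm{Aut}(Y)
$$
is an isomorphism of abstract groups.

**PROPOSITION 1.2.** *The map $\Phi$ takes each of $A$, $T$ and $\mathrm{Aut}(Z)$ homeomorphically onto a closed subgroup.*

**Proof:** The three images are centralizers, so they are closed. Transporting their topologies back, we obtain new Polish group topologies on $(R,+)$, $R^\times$ and $\mathrm{Aut}(Z)$. We denote all three by $\sigma$. Conjugation is continuous in $\mathrm{Aut}(Y)$, so the maps $(u,f)\mapsto uf$ and $(\gamma,f)\mapsto f\circ\gamma^{-1}$ are $\sigma$-continuous. In particular, so is the inclusion $R^\times\to R$. Below, "Suslin" refers to $\sigma$.

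A nonconstant function has open image. Therefore $f\in R$ is constant if and only if $f-q\in R^\times\cup\{0\}$ for every $q\in\mathbb Q(i)$. It follows that $\mathbb C$ is a Suslin subset of $R$.

Fix $z_0\in Z$ and a nonconstant $h\in R^\times$ with $h(z_0)=1$. Consider the Suslin set
$$
E=\{c\in\mathbb C^*:\ \exists f\neq0\ \ \forall m\ge1\ \ \exists f_m\in R\ \ \text{with}\ f=hf_m-f_m-c^mf_m\}.
$$
Suppose that $|c|>1$. Take an entire function $p\not\equiv0$ vanishing at all the points $1+c^m$. Then $f=p\circ h$ shows that $c\in E$.

Suppose that $|c|<1$. A function $f$ as in the definition of $E$ vanishes on every set $\{h=1+c^m\}$. On each small disc through $z_0$ on which $h$ is nonconstant, these sets accumulate at $z_0$. Thus $f=0$, and $c\notin E$.

Consequently the Suslin set $\Delta'=E^{-1}\cup\{0\}$ lies between the open and the closed unit disc. Every open set $O\subset\mathbb C$ is a countable union of sets $q+r\Delta'$ with $q\in\mathbb Q(i)$ and $r\in\mathbb Q_{>0}$. Hence $O$ is Suslin.

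Now let $z\in Z$, and choose an embedding $(g_1,\dots,g_N):Z\to\mathbb C^N$ sending $z$ to $0$. The functions $e^{g_j}-1$ and $e^{\sqrt2g_j}-1$ generate the ideal sheaf of $z$. By Theorem B they generate the maximal ideal $\mathfrak m_z\subset R$. Multiplication by each of these functions is $\sigma$-continuous, so $\mathfrak m_z$ is Suslin. Therefore
$$
\{f:f(z)\in O\}=O+\mathfrak m_z
$$
is Suslin. By (F1), evaluation at $z$ is $\sigma$-continuous on $R$.

It follows that the maps $u\mapsto u(z)$ and $\gamma\mapsto f(\gamma^{-1}(z))$ are also $\sigma$-continuous. On each of the three groups, the identity map between $\sigma$ and the usual topology therefore has closed graph. By (F1) it is a homeomorphism. ∎

By Proposition 1.2 and (F3), the one-parameter groups $\Phi(\tau_{tf})$ and $\Phi(\mu_{e^{tf}})$, $t\in\mathbb R$, are the flows of $\mathbb R$-complete holomorphic vector fields on $Y$. We denote these fields by $V_f$ and $H_f$. We call $g\in\mathcal O(Y)$ *invariant* if $V_fg=H_fg=0$ for all $f$. Norms of vector fields are taken in a fixed Hermitian metric, and $\|\cdot\|_K$ is the supremum over $K$.

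**Lemma 1.3.** **(i)** *The maps $V$ and $H$ are real-linear, injective and continuous. For every compact $K\subset Z$ there are a compact $L\subset Y$ and a constant $C$ such that $\|f\|_K\le C\|V_f\|_L$ for all $f$.*

**(ii)** *We have*
$$
\Phi(\mu_u\gamma)_*V_f=V_{u\,(f\circ\gamma^{-1})},\qquad \Phi(\mu_u\gamma)_*H_f=H_{f\circ\gamma^{-1}},\tag{1.1}
$$
$$
[V_f,V_g]=[H_f,H_g]=0,\qquad [V_g,H_f]=V_{fg}.\tag{1.2}
$$

**(iii)** *An $\mathbb R$-complete field commuting with all $V_f$ equals some $V_g$. An $\mathbb R$-complete field commuting with all $H_f$ equals some $H_g$.*

**Proof:** Linearity holds because $A$ and $T$ are abelian, and injectivity is clear. Flows depend continuously on vector fields, so $V$ and $H$ have closed graphs and are continuous. If $V_{f_j}\to0$, then $\Phi(\tau_{f_j})\to\mathrm{id}$, whence $f_j\to0$. This gives the estimate in (i).

Formula (1.1) restates the conjugation relations. The last identity in (1.2) follows by differentiating $\Phi(\mu_{e^{tf}})_*V_g=V_{e^{tf}g}$.

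In (iii), Propositions 1.1 and 1.2 show that the flow corresponds to a continuous one-parameter subgroup of $R$ or of $R^\times$. Such a subgroup has the form $tg$ or $e^{tg}$. ∎

We do not yet know that $V$ and $H$ are complex-linear. Put
$$
V_f^\pm=\tfrac12(V_f\mp iV_{if}),\qquad H_f^\pm=\tfrac12(H_f\mp iH_{if}).
$$
Then $V^+$ and $H^+$ are complex-linear, and (1.2) gives $[V_g^+,H_f^+]=V^+_{fg}$. Replacing $Y$ by $\overline Y$ interchanges the signs $+$ and $-$.

For $y\in Y$ define the closed ideal
$$
\mathfrak a_y=\{f\in R:\ V^+_{fg}(y)=0\ \text{ for all } g\in R\},
$$
and let $\Sigma(y)\subset Z$ be its zero set. These sets will provide invariant functions on $Y$.

**PROPOSITION 1.4.** **(i)** *The number $k=\max_y\dim R/\mathfrak a_y$ is finite. It is attained exactly on the complement $Y^0$ of a proper analytic subset.*

**(ii)** *Let $t^k+c_1(y)t^{k-1}+\dots+c_k(y)$, $y\in Y^0$, be the characteristic polynomial of multiplication by $f\in R$ on $R/\mathfrak a_y$. Then the $c_j$ extend to invariant holomorphic functions on $Y$.*

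**(iii)** *If $L\subset Y^0$ is compact, then*
$$
\limsup_{j\to\infty}\|V^+_{f^j}\|_L^{1/j}\le\sup\{|f(z)|:z\in\Sigma(y),\ y\in L\}.
$$

**(iv)** *On the complement $Y^1\subset Y^0$ of a proper analytic subset of $Y$, the points of $\Sigma(y)$ are given locally by holomorphic maps $z_i(y)$. These maps are constant along all $V_f$ and $H_f$.*

If $k=0$, the sets $\Sigma(y)$ are empty and the supremum in (iii) is read as $0$.

**Proof:** Let $m=\dim Y$. The spaces $N=\{g:V_g^+(y)=0\}$ and $M=\{f:H_f^+(y)=0\}$ have codimension at most $m$. The bracket of two fields vanishing at $y$ vanishes at $y$, so $MN\subset N$. Thus $M$ acts on $R/N$ by multiplication, and the kernel of this action lies in $\mathfrak a_y$. Hence $k\le m+m^2$.

In a chart, $Y\setminus Y^0$ is the common zero set of all $k\times k$ determinants
$$
\det\big(\alpha_i(V^+_{f_jg_i})\big),
$$
where $f_j,g_i\in R$ and the $\alpha_i$ are coordinate differentials. This proves (i).

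Where such a determinant is nonzero, $f_1,\dots,f_k$ form a basis of $R/\mathfrak a_y$. By Cramer's rule, the coordinates of any element of $R$ in this basis are holomorphic in $y$. So is the matrix $M_f(y)$ of multiplication by $f$. By (F2), its eigenvalues are the values of $f$ on $\Sigma(y)$. The vector $V^+_{f^j}(y)$ is obtained by applying $M_f(y)^j$ to the coordinates of $1$ and combining the vectors $V^+_{f_i}(y)$ with the resulting coefficients. Cauchy's formula for $M_f(y)^j$ now gives (iii).

Let $L\subset Y$ be any compact set. By continuity, $\|V^+_f\|_L\le C\|f\|_K$ for some compact $K\subset Z$. For $y\in L$, finitely many of the linear maps $f\mapsto V^+_{fg}(y)$ define a norm on $R/\mathfrak a_y$, and this norm is at most $C_y\|f\|_K$. Applying this bound to powers of $f$ shows that the eigenvalues of multiplication by $f$ have modulus at most $\|f\|_K$.

The $c_j$ are therefore locally bounded, and they extend to $Y$ by Riemann's theorem. They are invariant because $\mathfrak a_y$ is unchanged when $y$ is moved by $\Phi(A)$ or $\Phi(T)$. This proves (ii).

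Let $l$ be the largest cardinality of $\Sigma(y)$ on $Y^0$, and let $Y^1\subset Y^0$ be the set where it is attained. Its complement is the union of $Y\setminus Y^0$ and the set where all the polynomials in (ii) have fewer than $l$ distinct roots. Both sets are analytic.

Near $y_0\in Y^1$, choose $f$ separating the points of $\Sigma(y_0)$. The $l$ spectral projections $P_i(y)$ of $M_f(y)$ are holomorphic, and
$$
g(z_i(y))=\mathrm{tr}\big(M_g(y)P_i(y)\big)/\mathrm{tr}\,P_i(y)\qquad(g\in R).
$$
So the $z_i$ are holomorphic. They are constant along the flows because $\Sigma(y)$ is. ∎

We can now prove complex-linearity when $Y$ has small dimension.

**PROPOSITION 1.5.** *Suppose that $\dim Y\le n$. Then $\dim Y=n$. After replacing $Y$ by $\overline Y$ if necessary, there is a holomorphic map $\pi:Y\to Z$ such that*
$$
V_f=(f\circ\pi)V_1,\qquad H_f=(f\circ\pi)H_1,\qquad \pi\circ\Phi(\gamma)=\gamma\circ\pi .
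$$
*In particular, $V$ and $H$ are complex-linear.*

**Proof:** Apply Proposition 1.4 to both $Y$ and $\overline Y$. We claim that one of the resulting local maps $z_i$ has rank $n-1$ somewhere.

Take a compact $K\subset Z$ with nonempty interior, and take $L$ as in Lemma 1.3(i). By the maximum principle, we may replace $L$ by a compact set that avoids the exceptional analytic sets for both $Y$ and $\overline Y$. Let $E\subset Z$ be the union of the sets $\Sigma(y)$, $y\in L$, for both complex structures. This set is compact. Since $V=V^++V^-$, Proposition 1.4(iii) gives
$$
\|f\|_K=\|f^j\|_K^{1/j}\le\limsup_{j\to\infty}\big(C\|V_{f^j}\|_L\big)^{1/j}\le\|f\|_E .
$$
Thus $K$ lies in the holomorphic hull of $E$. If all the $z_i$ had rank less than $n-1$ everywhere, $E$ would be locally pluripolar. This contradicts (F5) and proves the claim.

On some open set, therefore, all $V_f$ and $H_f$ are tangent to the fibres of a submersion to $Z$. Since $V_1\not\equiv0$, we get $\dim Y=n$. Moreover, all these fields are proportional to $V_1$ on that open set, and hence on $Y$.

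On $Y'=\{V_1\ne0\}$ write $V_f=a_fV_1$ and $H_f=b_fV_1$. The relations (1.2) give, in turn,
$$
V_1a_f=0,\qquad V_1b_f=a_f,\qquad a_{fg}=a_fa_g,\qquad b_f=a_fb_1 .
$$
Thus $a_i^2=-1$. Passing to $\overline Y$ if necessary, we may assume that $a_i=i$. Then $V=V^+$, and for $y\in Y'$ the ideal $\mathfrak a_y$ is the kernel of the character $f\mapsto a_f(y)$. So $k=1$, and $a_f=-c_1$ extends holomorphically to $Y$.

The homomorphism $f\mapsto a_f$ from $R$ to $\mathcal O(Y)$ has closed graph, so it is continuous. By (F2), $a_f=f\circ\pi$ for a holomorphic map $\pi$. The equivariance of $\pi$ follows from (1.1). ∎

The next two lemmas prepare for Stein manifolds $Y$ of arbitrary dimension.

**Lemma 1.6.** *Suppose that $V$ is complex-linear. For every invariant $g\in\mathcal O(Y)$ there is a unique $\hat g\in R$ such that $gV_f=V_{\hat gf}$ for all $f$. The functions $\hat g$ form an $\mathrm{Aut}(Z)$-stable subalgebra $\hat R\subset R$ containing the constants. Every joint level set of $\hat R$ in $Z$ has at most $k$ points.*

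**Proof:** The field $V_1$ is $\mathbb C$-complete, since $iV_1=V_i$. So is $gV_1$, because $g$ is constant on the orbits of $V_1$. This field commutes with all $V_f$, so $gV_1=V_{\hat g}$ by Lemma 1.3(iii). Bracketing with $H_f$ gives $gV_f=V_{\hat gf}$. It follows that $g\mapsto\hat g$ is an algebra homomorphism, and (1.1) shows that its image is stable under $\mathrm{Aut}(Z)$.

Let $f\in R$, and let $c_0=1,c_1,\dots,c_k$ be as in Proposition 1.4(ii). The Cayley–Hamilton theorem gives $\sum_jc_jV_{f^{k-j}}=0$ on $Y^0$. Since $V$ is injective,
$$
f^k+\hat c_1f^{k-1}+\dots+\hat c_k=0 .
$$
So every $f\in R$ takes at most $k$ values on a joint level set of $\hat R$. As $R$ separates points, the set has at most $k$ elements. ∎

**Lemma 1.7.** *Let $U$ be an $\mathbb R$-complete holomorphic vector field on a Stein manifold. If $U$ has a zero at which its linear part is nilpotent, then $U$ is $\mathbb C$-complete.*

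**Proof:** Let $\varepsilon>0$. Choose coordinates $x$ centred at the zero in which the linear part has norm at most $\varepsilon$. Then $|U(x)|\le2\varepsilon|x|$ on some ball $|x|<r$. The function $a$ of (F4) therefore satisfies
$$
-a(x)\le\frac1{2\varepsilon}\log\frac{|x|}{r}\qquad(|x|<r).
$$
The Lelong number of $-a$ at the zero is thus at least $1/(2\varepsilon)$ for every $\varepsilon$. This forces $a\equiv\infty$. The same argument applies to $-U$. ∎

**PROPOSITION 1.8.** *Suppose that $Y$ is Stein and that $\mathrm{Aut}(Z)$ has no finite orbit. After replacing $Y$ by $\overline Y$ if necessary, $V$ and $H$ are complex-linear.*

**Proof:** Let $I$ be the set of $f$ for which $V_f$ is $\mathbb C$-complete, and define $I'$ in the same way using $H_f$. Both are real subspaces, since the fields in each family commute. Both are stable under $\mathrm{Aut}(Z)$.

Fix $y_0\in Y$. The linear parts of those $V_f$ that vanish at $y_0$ commute, so they can be put in triangular form simultaneously. Hence the conditions that $V_f$ vanish at $y_0$ and have nilpotent linear part there define a closed subspace of finite codimension. By Lemma 1.7 this subspace lies in $I$. Thus $I$ is closed and of finite codimension, and the same holds for $I'$.

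By (1.1), $I$ is stable under multiplication by units. Since $gf=\lim_{t\to0}(e^{tg}f-f)/t$, it is an ideal. Its zero set is finite and $\mathrm{Aut}(Z)$-stable, so it is empty. By (F2), $I=R$.

Lemma 1.3(iii) now gives $iV_1=V_h$ for some $h\in R$. Bracketing with $H_f$ gives $iV_f=V_{hf}$. Hence $h^2=-1$, and we may assume that $h=i$. Thus $V$ is complex-linear, and Lemma 1.6 applies.

Let $g$ be invariant and let $f\in I'$. The field $gH_f$ is $\mathbb C$-complete and commutes with every $H_{f'}$, so it equals some $H_{f''}$. Bracketing with $V_1$ shows that $f''=\hat gf$. Thus
$$
\hat gf\in I',\qquad gH_f=H_{\hat gf}\qquad(f\in I').\tag{1.3}
$$
In particular $R/I'$ is a finite-dimensional $\hat R$-module.

Its annihilator $\mathfrak n\subset\hat R$ has finite codimension and is $\mathrm{Aut}(Z)$-stable. The zero set of $\mathfrak n$ is a finite union of joint level sets of $\hat R$. By Lemma 1.6 it is finite, and so it is empty. Hence the ideal $\mathfrak nR\subset I'$ is dense in $R$, and $I'=R$. Taking $g=i$ in (1.3) shows that $H$ is complex-linear. ∎

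We now reconstruct $Y$.

**PROPOSITION 1.9.** *Suppose that $Y$ is Stein and that $V$ and $H$ are complex-linear. Then there is a biholomorphism $\Psi:X\to Y$ such that $\Phi(\varphi)=\Psi\varphi\Psi^{-1}$ for all $\varphi\in P$.*

**Proof:** The action $\lambda\cdot y=\Phi(\mu_\lambda)(y)$ of $\mathbb C^*$ on $Y$ is holomorphic and is generated by $H_1$. Put
$$
\mathcal O_j=\{g\in\mathcal O(Y):H_1g=jg\},\qquad j\in\mathbb Z.
$$
Laurent expansion in $\lambda$ shows that these spaces span a dense subspace of $\mathcal O(Y)$. By (1.2), $V_1\mathcal O_j\subset\mathcal O_{j-1}$.

*Step 1. Every $g\in\mathcal O_0$ is invariant, and $gH_1=H_{\hat g}$.*

The automorphisms $y\mapsto e^{g(y)}\cdot y$, $g\in\mathcal O_0$, form an abelian normal subgroup of the centralizer of $\Phi(S)$. By Proposition 1.1 this subgroup lies in $\Phi(T)$. Hence $gH_1=H_f$ for some $f$. Since the fields $H_{f'}$ commute with $H_f$, they all annihilate $g$.

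Next, $V_f=[V_1,gH_1]=gV_1+(V_1g)H_1$, and so
$$
0=[V_1,V_f]=2(V_1g)V_1+(V_1^2g)H_1 .
$$
Applying this field to $g$ gives $(V_1g)^2=0$. Thus $V_1g=0$ and $f=\hat g$. Finally, $V_{f'}=[V_1,H_{f'}]$ annihilates $g$ for every $f'$.

In particular, $\mathcal O_0$ is exactly the algebra of invariant functions.

*Step 2. The nonzero $j$ with $\mathcal O_j\ne0$ all have the same sign.*

Suppose that $0\ne p\in\mathcal O_{-j}$ and $0\ne q\in\mathcal O_l$ with $j,l>0$. Let $0\neq r\in\mathcal O_s$ with $s\ne0$. A suitable product of a power of $r$ and a power of $p$ or $q$ lies in $\mathcal O_0$, and so is annihilated by $V_1$. It follows that the meromorphic function $\phi=V_1r/(sr)$ does not depend on $r$ or $s$. Hence $V_1=\phi H_1$.

We have $\phi\not\equiv0$ and $H_1\phi=-\phi$, so $V_1\phi=-\phi^2$. Along a generic complex orbit $y(t)$ of $V_1$ we obtain $\phi=(t+c)^{-1}$. Then $V_1p=-j\phi p$ gives $p=C(t+c)^{-j}$ with $C\neq0$. This is impossible, since $p(y(t))$ is entire.

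*Step 3. The manifold $Y$ is a vector bundle on which $\mathbb C^*$ acts linearly.*

Let $\epsilon=\pm1$ be the sign found in Step 2. For $g\in\mathcal O(Y)$, the function $g(\lambda\cdot y)$ extends holomorphically to $\lambda^\epsilon=0$. Using a proper embedding of $Y$, we obtain a holomorphic retraction
$$
\rho(y)=\lim_{\lambda^\epsilon\to0}\lambda\cdot y
$$
onto the fixed point set $F$. This set is a connected Stein submanifold, and $\mathcal O_0=\rho^*\mathcal O(F)$.

Decompose the normal bundle of $F$ as $N=\bigoplus_{j\ne0}N_j$, where $\lambda$ acts on $N_j$ by $\lambda^j$. Taking the differential along $F$ gives an $\mathcal O(F)$-linear map $\mathcal O_j\to\Gamma(F,N_j^*)$. It is surjective, by Theorem B and Laurent expansion. In particular $\epsilon j>0$ whenever $N_j\ne0$.

The module $\Gamma(F,N_j^*)$ is projective, because $N_j^*$ is a direct summand of a trivial bundle. So the map above has an $\mathcal O(F)$-linear right inverse $s_j$. For $y\in Y$, the functional $\xi\mapsto s_j(\xi)(y)$ is a vector in the fibre of $N_j$ over $\rho(y)$.

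These vectors define an equivariant holomorphic map $Y\to N$. It restricts to the identity on $F$ and is locally biholomorphic along $F$. In both $Y$ and $N$, every orbit tends to a point of $F$ as $\lambda^\epsilon\to0$. The map is therefore biholomorphic, and we identify $Y$ with $N$.

*Step 4. The bundle $N$ has rank one.*

A section of $\mathrm{End}\,N_j$ defines a $\mathbb C$-complete field $U$ that commutes with $\Phi(S)$ and annihilates $\mathcal O_0$. By Proposition 1.1(ii), its real flow has the form $\Phi(\mu_{u_t}\gamma_t)$, where $t\mapsto\gamma_t$ is a homomorphism.

This flow preserves $gH_1=H_{\hat g}$ for every $g\in\mathcal O_0$. By (1.1), $\gamma_t$ preserves each joint level set of $\hat R$. Lemma 1.6 then gives $\gamma_t=(\gamma_{t/k!})^{k!}=\mathrm{id}$. Hence $U=H_f$ for some $f$.

All such fields therefore commute. Since $\mathrm{End}\,N_j$ is generated by global sections, every $N_j$ has rank at most one.

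Now suppose that $N_j\ne0$, and let $U=H_f$ correspond to the identity endomorphism of $N_j$. Its flow has period $2\pi i$, so $e^{2\pi if}=1$. Thus $f$ is a constant integer and $U=fH_1$. This is possible only if $N=N_j$ and $j=\pm1$.

*Step 5. Identification with $X$.*

Let $v$ be a local fibre coordinate on $N$, so that $H_1=\pm v\,\partial_v$. The fields $V_f$ and $H_f$ annihilate $\mathcal O_0$, so they are tangent to the fibres.

If the sign were negative, the relation $[V_1,H_1]=V_1$ would give $V_1=c\,v^2\partial_v$ with $c$ constant on the fibres. Such a field is not complete. So the sign is positive, and each $V_f$ is the fibrewise translation field of a section of $N$.

Each $H_f$ commutes with $H_1$, so $H_f=gH_1$ with $g\in\mathcal O_0$. The map $g\mapsto\hat g$ is therefore an algebra isomorphism $\mathcal O(F)\to R$. Its inverse is continuous, so it is a homeomorphism by the open mapping theorem. By (F2) it is induced by a biholomorphism $\pi:F\to Z$.

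By Lemma 1.3(iii), every section of $N$ has the form $V_f=(f\circ\pi)V_1$. Since sections generate $N$, the section $V_1$ has no zeros. Hence
$$
\Psi(w,z)=w\,V_1(\pi^{-1}(z))
$$
is a biholomorphism $X\to Y$. The automorphism $\Phi'(\varphi)=\Psi^{-1}\Phi(\varphi)\Psi$ of $\mathrm{Aut}(X)$ fixes $A$ and $S$ pointwise.

Let $\varphi\in T\rtimes\mathrm{Aut}(Z)$. Then $\varphi$ normalizes $A$ and centralizes $S$, so $\varphi^{-1}\Phi'(\varphi)$ centralizes both $A$ and $S$. By Proposition 1.1 it is the identity. Thus $\Phi'$ fixes $P$ pointwise. ∎

This leads to the main result.

**THEOREM 1.10.** *Let $Z$ be a Stein manifold of positive dimension, let $X=\mathbb C\times Z$, and let $Y$ be a complex manifold. Let $\Phi:\mathrm{Aut}(X)\to\mathrm{Aut}(Y)$ be an isomorphism of abstract groups. Assume one of the following:*

**(i)** *$Y$ is Stein and $\dim Y\le\dim X$;*

**(ii)** *$Y$ is Stein and $\mathrm{Aut}(Z)$ has no finite orbit;*

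**(iii)** *$\dim Y\le\dim X$, and a connected Lie group acts continuously and transitively on $Z$ by biholomorphisms.*

*Then there is a biholomorphic or anti-biholomorphic map $\Psi:X\to Y$. It can be chosen so that $\Phi(\varphi)=\Psi\varphi\Psi^{-1}$ for all $\varphi\in P$.*

**Proof:** Case (i) follows from Propositions 1.5 and 1.9, and case (ii) from Propositions 1.8 and 1.9. In case (iii) we apply Proposition 1.5, and it remains to show that $Y$ is Stein.

Let $G$ be the given Lie group. By Proposition 1.2 and (F3), it acts real-analytically on $Y$ through $\Phi$. This action preserves $V_1$ and $H_1$, and $\pi$ is $G$-equivariant. Hence $\pi$ is a submersion and a locally trivial real-analytic fibration.

Call the connected components of the fibres of $\pi$ *leaves*. They are Riemann surfaces. The union of the $G$-translates of a leaf is open, so $G$ permutes the leaves transitively. In particular, $V_1$ vanishes identically on no leaf.

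Each leaf carries $\mathbb C$-complete fields with $[V_1,H_1]=V_1\not\equiv0$. It is therefore $\mathbb C$ or $\mathbb P^1$, with $V_1=\partial_w$ and $H_1=w\,\partial_w$. Here $w=H_1/V_1$ is a holomorphic function on $Y'=\{V_1\neq0\}$, and $V_1w=1$.

The submanifold $F=\{w=0\}\subset Y'$ meets each leaf once, and the flow of $V_1$ identifies $Y'$ with $\mathbb C\times F$. The group $G$ is transitive on $F$. So the equivariant local biholomorphism $\pi:F\to Z$ is a covering, and $F$ is Stein [St].

Suppose that the leaves are copies of $\mathbb P^1$. By local triviality, the coordinates $Y'\to\mathbb C\times F$ extend continuously, and hence holomorphically, to an identification $Y=\mathbb P^1\times F$. The automorphism $w\mapsto1/w$ then conjugates $\Phi(\mu_2)$ to $\Phi(\mu_{1/2})$. But $\mu_2$ and $\mu_{1/2}$ are not conjugate in $\mathrm{Aut}(X)$, since all forward orbits of the latter converge and those of the former do not.

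Hence $Y=\mathbb C\times F$ is Stein, and Proposition 1.9 applies. ∎

**COROLLARY 1.11.** *Let $n\ge2$, and let $Y$ be a complex manifold that is Stein or has dimension at most $n$. If $\mathrm{Aut}(Y)$ and $\mathrm{Aut}(\mathbb C^n)$ are isomorphic as abstract groups, then $Y$ is biholomorphic to $\mathbb C^n$.*

*The same holds with $\mathbb C^n$ replaced by any product $\mathbb C^k\times(\mathbb C^*)^l\times B^m$, where $B^m$ is the unit ball of $\mathbb C^m$, $k\ge1$, $l,m\ge0$ and $k+l+m=n$.*

**Proof:** These manifolds are cylinders over homogeneous Stein manifolds, and each is biholomorphic to its conjugate. ∎

**COROLLARY 1.12.** *Two Stein cylinders $\mathbb C\times Z$ and $\mathbb C\times Z'$ have abstractly isomorphic automorphism groups if and only if they are biholomorphic or anti-biholomorphic.*

*If $Z$ and $Z'$ are Kobayashi-hyperbolic, every isomorphism of the groups is conjugation by such a map, and $Z'$ is biholomorphic to $Z$ or $\overline Z$. In particular, hyperbolic pseudoconvex Reinhardt domains $D$, $D'$ are biholomorphic if and only if $\mathrm{Aut}(\mathbb C\times D)\cong\mathrm{Aut}(\mathbb C\times D')$.*

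**Proof:** By symmetry we may assume that $\dim Z'\le\dim Z$, and then Theorem 1.10(i) applies. Holomorphic maps from $\mathbb C$ to a hyperbolic manifold are constant. So in the hyperbolic case $\mathrm{Aut}(\mathbb C\times Z)=P$, and $\Psi$ maps fibres to fibres. Finally, a Reinhardt domain is biholomorphic to its conjugate. ∎

**COROLLARY 1.13.** *Let $n\ge2$. Every abstract automorphism of $\mathrm{Aut}(\mathbb C^n)$ agrees on a dense subgroup with conjugation by a biholomorphic or anti-biholomorphic map of $\mathbb C^n$. Every continuous automorphism is such a conjugation.*

**Proof:** By Theorem 1.10 we may assume that the automorphism $\Phi$ fixes $P$ pointwise. The group $P$ contains all translations and the dilation $2\,\mathrm{id}$. For $g\in GL_n(\mathbb C)$, the map $g^{-1}\Phi(g)$ commutes with all of these, so it is the identity.

Thus $\Phi$ fixes the group generated by $P$ and $GL_n(\mathbb C)$. This group contains all overshears, so it is dense by the Andersén–Lempert theorem [AL]. ∎

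## 2. Examples

**Example 2.1.** Corollary 1.11 fails for general manifolds of larger dimension. Let $K$ be a compact Riemann surface of genus at least $3$ with no nontrivial automorphisms. Holomorphic maps $\mathbb C^n\to K$ and $K\to\mathbb C^n$ are constant, so $\mathrm{Aut}(\mathbb C^n\times K)\cong\mathrm{Aut}(\mathbb C^n)$. This is the analogue of a familiar algebraic example.

**Example 2.2.** The corollary fails even for domains in Euclidean spaces of larger dimension. Let $\Gamma$ be the tree with seven vertices formed by three paths, of lengths $1$, $2$ and $3$, issuing from a vertex $o$. Write points of $\mathbb C^{7n}$ as $(x_v)$, with one $x_v\in\mathbb C^n$ for each vertex $v$. For an edge $e=\{v,v'\}$ put $S_e=\{x_v=\bar x_{v'}\}$, and let
$$
Y=\mathbb C^{7n}\setminus\bigcup_eS_e .
$$
We claim that $\mathrm{Aut}(Y)\cong\mathrm{Aut}(\mathbb C^n)$ for $n\ge2$.

Each $S_e$ has real codimension $2n\ge4$. Hence any $\psi\in\mathrm{Aut}(Y)$ extends to an automorphism of $\mathbb C^{7n}$, which permutes the $S_e$. Let $p_e$ be the projection onto the two variables belonging to $e$. The complex tangent space of $S_e$ is $\ker p_e$, and a holomorphic function vanishing on $S_e$ is zero. Therefore, if $\psi(S_e)=S_{e'}$, the map $p_{e'}\circ\psi$ depends only on the variables of $e$.

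It follows that the induced permutation of the edges preserves adjacency. For this tree, such a permutation is trivial. Hence $\psi_o=\varphi(x_o)$ for some holomorphic map $\varphi$.

Suppose that $\psi_v=\chi(x_v)$ and that $e=\{v,v'\}$ is an edge. Then $\psi_{v'}=\overline{\chi(\bar x_{v'})}$ on $S_e$, and hence everywhere. So $\psi$ acts by $\varphi$ at the vertices of even distance from $o$, and by $x\mapsto\overline{\varphi(\bar x)}$ at the others. In particular $\varphi\in\mathrm{Aut}(\mathbb C^n)$. Conversely, every such map preserves $Y$. This proves the claim.

**Example 2.3.** Homogeneity cannot be omitted in Theorem 1.10(iii). By [BSW], in every dimension at least $2$ there are bounded strongly convex domains $Z$ with trivial automorphism group. Fix $z_0\in Z$. Holomorphic functions on $Z\setminus\{z_0\}$ and automorphisms of $Z\setminus\{z_0\}$ extend to $Z$. Hence $\mathbb C\times Z$ and the non-Stein manifold $\mathbb C\times(Z\setminus\{z_0\})$ have the same automorphism group $A\rtimes T$.

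**Example 2.4.** The factor $\mathbb C$ cannot be replaced by $\mathbb C^*$. For $Z$ as in Example 2.3,
$$
\mathrm{Aut}(\mathbb C^*\times Z)=R^\times\rtimes\mathbb Z/2,
$$
where $\mathbb Z/2$ acts by inversion. Since $Z$ is contractible, $R^\times$ is the product of $\mathbb C^*$ and a $\mathbb Q$-vector space whose dimension is the cardinality of the continuum. So this infinite-dimensional group, as an abstract group, does not even determine $\dim Z$.

## 3. Concluding Remarks

The results of [GIK] indicate that a finite-dimensional automorphism group determines a domain only in exceptional cases. Theorem 1.10 shows that one factor $\mathbb C$ changes this, with no condition on the shape or symmetry of the remaining Stein factor. The reason is that the conjugation action of $T$ on $A$ encodes the algebra $\mathcal O(Z)$ together with its topology.

Three questions are not settled here.

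1. Does Theorem 1.10 hold for Stein manifolds $Y$ of larger dimension when $\mathrm{Aut}(Z)$ has a finite orbit? The hypothesis on orbits was used only in Proposition 1.8.
2. Is $(\mathbb C^*)^n$ determined by its abstract automorphism group? Its known automorphisms include no analogue of the group $A$.
3. Is every abstract automorphism of $\mathrm{Aut}(\mathbb C^n)$ continuous? By Corollary 1.13, a positive answer would show that the outer automorphism group has order two.
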